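\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\prova}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{\bf Breakup of resonant tori and rigidity\\ of the periodically forced pendulum}
\author{Claude}
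\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\ddot x+\g\dot x+V'(x)=f(t)$, where $V$ is an analytic
periodic potential with non-zero first harmonic and $f$ is a continuous periodic
forcing with zero mean. No smallness or non-degeneracy condition is imposed on
$f$. We prove that every $f\not\equiv0$ breaks infinitely many resonant tori.
Hence the conservative system is integrable at large velocities only if there is
no forcing, which is an analogue of the Birkhoff conjecture for billiards.
Moreover the number of coexisting periodic attractors always tends to infinity
as $\g\to0^{+}$. We also determine how fast the thresholds of dissipation of
the resonances decay. Their exponential rate equals the width of the strip of
analyticity of $f$, and their factorial rate detects whether $f$ is a
trigonometric polynomial, and of which degree. The proof combines averaging along
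curves in the complex time plane with length-area estimates for conformal maps.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The periodic solutions of a periodically forced oscillator are organised by
its resonances. In the absence of forcing, an orbit with rational frequency
spans an invariant torus of the extended phase space, which is filled with
periodic solutions. One expects the forcing to break this torus and to leave
finitely many of them, the subharmonic solutions. It is the breakup which lets
them withstand dissipation. They exist as long as the damping coefficient stays
below a threshold, and the threshold is zero if the torus is not broken.

For small forcing the threshold was studied by Hale and T\'aboas \cite{HT} and
by Chow and Hale \cite{CH}, under a condition on the Melnikov function. Gentile,
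Bartuccelli and Deane \cite{GBD} removed that condition by going to all orders
of perturbation theory; see also \cite{BBDGG,CG}. Their result is an alternative:
either the threshold is positive, or infinitely many cancellations occur and
the whole torus persists. They argue that the second case is very unlikely, but
their method cannot exclude it. For the pendulum with a forcing of arbitrary
size, the corresponding question for a single resonance is called the
degeneracy problem \cite{Ma,OT}, and degeneracy is known to be non-generic
\cite{MMOW}.

In this paper we consider all the fast resonances at once, and we ask whether
a non-trivial forcing can leave all of them intact. This is a question of
rigidity. At large velocities the forced pendulum has many KAM tori
\cite{Le,Y}, and the issue is whether invariant tori can fill that region
completely. The same question for the neighbourhood of the boundary of a convex
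billiard is a form of the Birkhoff conjecture. The rigidity theorems which we
know for such problems are of two kinds. Some rest on Hopf's integral method
\cite{Kn,BP,BM}. For Newton equations this method needs the whole phase space to
be free of conjugate points, which fails for the pendulum even without forcing.
The others concern small perturbations or deformations of an integrable system
\cite{ADK,KS,AMS}; see also \cite{GM} for recent criteria of Melnikov type. To
our knowledge, none of them applies to an arbitrary given forcing.

We show that the answer is negative for every forcing. Infinitely many resonant
tori always break, so the exceptional case of \cite{GBD} never occurs at all the
fast resonances. The result is quantitative: the thresholds determine the exact
width of the strip of analyticity of the forcing, and infinitely many of them
exceed a universal factorial lower bound. One may compare this with Hill's
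equation, where the instability intervals decay exponentially if and only if
the potential is analytic \cite{T}. There, however, non-constant potentials with
finitely many instability intervals do exist. Our result says that the forced
pendulum has nothing of the kind.

The difficulty is that the effect of a fast resonance can be smaller than any
exponential, so that all orders of perturbation theory compete with the first
one, while nothing is assumed on the singularities or on the growth of the
forcing. We proceed in three steps. First we construct approximate solutions
along curves in the complex time plane, in the spirit of Neishtadt's
exponentially accurate averaging \cite{N}, with an error controlled by an area
integral. Then we show that small thresholds force the forcing to continue
analytically across any line up to which it stays regular. Here we adapt an idea
used by P\"oschel for Hill's equation \cite{P}, namely solving one fixed point
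problem in two different spaces. Finally we sum the area integrals over all the
resonances and obtain a bound on the growth of the forcing. This last step needs
no information on the complex turning points, and is the main new ingredient.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider the equation
\begin{equation}
\ddot x+\g\dot x+V'(x)=f(t),
\label{eq:main}
\end{equation}
where $\g\ge0$ is the damping coefficient. We make the following assumptions.

\begin{hypothesis}\label{hyp:1}
The potential $V(x)=\sum_{k\in\ZZZ}V_k\ee^{ikx}$ is real-analytic, and $V_1\neq0$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
The forcing $f$ is real, continuous and $2\pi$-periodic, with zero mean.
\end{hypothesis}

The pendulum corresponds to $V(x)=-a\cos x$, with any $a\neq0$. Other periods
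are reduced to $2\pi$ by rescaling.

For $n\in\ZZZ\setminus\{0\}$ we call a \textit{rotation of frequency $n$} any
solution with $x(t+2\pi)=x(t)+2\pi n$. Rotations are counted modulo
$x\to x+2\pi$. The \textit{threshold} of the resonance $n$ is
\begin{equation}
\g_0(n)=\sup\{\g\ge0 : \hbox{(\ref{eq:main}) has a rotation of frequency } n\}.
\label{eq:threshold}
\end{equation}
By an \textit{invariant torus} we mean the graph $\dot x=\phi(x,t)$ of a
Lipschitz function, $2\pi$-periodic in both variables, which is invariant for
(\ref{eq:main}) with $\g=0$. We shall see in Lemma \ref{lem:2} that for large
$|n|$ there are two possibilities. Either $\g_0(n)=0$, and the rotations of
frequency $n$ at $\g=0$ fill an invariant torus. Or $\g_0(n)>0$, and there are
finitely many of them. In the second case we say that the resonant torus is
\textit{broken}.

\begin{theorem}\label{thm:1}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}. If $f\not\equiv0$, then the
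resonant torus of frequency $n$ is broken for infinitely many $n\in\ZZZ$.
\end{theorem}

This follows from a more precise statement. Let $\s(f)\in[0,\infty]$ be the
supremum of the $\s$ such that $f$ extends holomorphically to $|\im t|<\s$, with
$\s(f)=0$ if $f$ is not analytic. Let $d(f)$ be the degree of $f$ if $f$ is a
trigonometric polynomial, and $d(f)=\infty$ otherwise.

\begin{theorem}\label{thm:2}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}, and let $f\not\equiv0$. Then
\begin{equation}
\limsup_{|n|\to\infty}\g_0(n)^{1/|n|}=\ee^{-\s(f)},
\qquad\qquad
\liminf_{|n|\to\infty}\frac{\log(1/\g_0(n))}{|n|\log|n|}=\frac{1}{d(f)} .
\label{eq:rates}
\end{equation}
In particular, for every $\eps>0$ one has $\g_0(n)\ge|n|^{-(1+\eps)|n|}$ for
infinitely many $n$.
\end{theorem}

The next two results describe the consequences for the conservative system and
for the weakly dissipative one.

\begin{theorem}\label{thm:3}
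Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}, and let $\g=0$. The union of the
invariant tori contains a region $\{|\dot x|>R\}$ if and only if $f\equiv0$.
\end{theorem}

No regularity of the family of tori is required in Theorem \ref{thm:3}, and
nothing is assumed on the dynamics for $|\dot x|\le R$.

\begin{theorem}\label{thm:4}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}, and let $f\not\equiv0$. The
number of asymptotically stable rotations of (\ref{eq:main}) tends to infinity
as $\g\to0^{+}$.
\end{theorem}

The paper is organised as follows. Section \ref{sec:3} reduces each resonance
to a function of one variable. In Section \ref{sec:4} we construct the
approximate solutions. Sections \ref{sec:5} and \ref{sec:6} deal with the
analytic continuation of the forcing and with its growth, respectively. The
theorems are proved in Section \ref{sec:7}, and Section \ref{sec:8} contains
some comments on their scope.

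%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a bifurcation function}\label{sec:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\rho>0$ such that $V$ is holomorphic and bounded for $|\im x|<4\rho$. We
write $\langle\cdot\rangle$ for the mean in $t$, and $\osc$ for the difference
between maximum and minimum. The positive constants $C$ and $c$ never depend on
$n$, nor on the parameters $L$, $\tau$ and $T$ introduced later.

We shall use three times the following remark. Suppose that a holomorphic map
sends the open ball of radius $r$ of a complex Banach space into the ball of
radius $r/8$. By Cauchy's estimate it is then a contraction on the closed ball
of radius $r/2$, and its fixed point depends holomorphically on any holomorphic
parameter.

For $\s\ge0$ let $\HH_\s$ be the space of functions $Z(t)=\sum_nZ_n\ee^{-int}$ with
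\[
\|Z\|_{\HH_\s}^2=\sum_{n\in\ZZZ}(1+n^2)\,|Z_n|^2\ee^{2\s|n|}<\infty .
\]
It is a Banach algebra, up to an equivalent norm. Its elements are continuous
for $|\im t|\le\s$ and holomorphic in the interior. Let $P$ be the periodic
solution of $\ddot P=f$ with zero mean, and set
\begin{equation}
W=\ee^{iP}=\sum_{n\in\ZZZ}w_n\ee^{-int},\qquad w_n=w_n(P),\qquad
w_n(Q):=\big\langle\ee^{i(nt+Q)}\big\rangle .
\label{eq:W}
\end{equation}
We shall have to replace $P$ with complex functions $Q$. Define
\[
\OO_0=\big\{Q\in\HH_0:\ \|\dot Q\|_{L^2}<1+\|\dot P\|_{L^2},\ \ \sup|\im Q|<\rho\big\}.
\]

\begin{lemma}\label{lem:1}
Let $|n|$ be large, $Q\in\OO_0$, $|\im\xi|<\rho$ and $|\g|<1/2$. The equation
\begin{equation}
\ddot u+\g\dot u+V'(nt+\xi+Q+u)=\lambda
\label{eq:LS}
\end{equation}
has a unique solution with $\lambda$ constant, $u$ periodic, $\langle u\rangle=0$
and $\|u\|_{C^1}\le\rho/2$. It is holomorphic in $(Q,\xi,\g)$, and
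$\|u\|_{C^1}+|\lambda|\le C/|n|$. For $\g=0$ the function
\begin{equation}
S_n(\xi;Q)=\Big\langle\frac12\dot u^2-V(nt+\xi+Q+u)\Big\rangle
\label{eq:S}
\end{equation}
satisfies $\partial_\xi S_n=-\lambda$. Its coefficient of $\ee^{i\xi}$ equals
$-V_1(w_n(Q)+E_n(Q))$, where $E_n$ is holomorphic on $\OO_0$ and
\begin{equation}
|E_n(Q)|\le Cn^{-2},\qquad E_n(Q(\cdot+a))=\ee^{-ina}E_n(Q)\quad(a\in\RRR).
\label{eq:E}
\end{equation}
\end{lemma}

\prova Let $\psi\in\HH_0$ with $|\im\psi|\le3\rho$. The identity
$nV'(nt+\psi)=\frac{\dd}{\dd t}V(nt+\psi)-V'(nt+\psi)\dot\psi$ gives
\begin{equation}
\Big|\int_{t_1}^{t_2}V'(nt+\psi)\,\dd t\Big|\le\frac{C}{|n|}\big(1+\|\dot\psi\|_{L^2}\big),
\qquad 0\le t_1\le t_2\le2\pi .
\label{eq:parts}
\end{equation}
Given $u$ with zero mean and $\|u\|_{C^1}<\rho$, put $G=V'(nt+\xi+Q+u)$. Let
$\TT u$ be the periodic solution with zero mean of
$\ddot v+\g\dot v=\langle G\rangle-G$. By (\ref{eq:parts}) both $\langle G\rangle$
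and $\dot v+\g v$ are $O(1/|n|)$, hence $\|\TT u\|_{C^1}\le C/|n|$. The remark on
contractions gives $u$, and $\lambda=\langle G\rangle$.

For $\g=0$ the solution $u$ is a critical point of the right hand side of
(\ref{eq:S}) among functions with zero mean. Hence $\partial_\xi S_n=-\lambda$.
Next, with $\psi=\xi+Q$, an integration by parts and (\ref{eq:parts}) yield
\[
\big\langle V(nt+\psi+u)-V(nt+\psi)\big\rangle
=\int_0^1\big\langle V'(nt+\psi+su)\,u\big\rangle\,\dd s=O(n^{-2}).
\]
So $S_n=-\langle V(nt+\xi+Q)\rangle+O(n^{-2})$, which gives the bound in
(\ref{eq:E}). Finally $S_n(\xi;Q(\cdot+a))=S_n(\xi-na;Q)$ by uniqueness, and this
gives the identity in (\ref{eq:E}). \qed

We write $S_n(\xi)=S_n(\xi;P)$ and define
\[
\Delta_n=\osc_{\xi\in\RRR}S_n(\xi).
\]
The change $t\to-t$ exchanges $n$ and $-n$. More precisely, $w_{-n}$, $S_{-n}$
and $\Delta_{-n}$ for $P(t)$ coincide with $w_n$, $S_n$ and $\Delta_n$ for $P(-t)$.

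\begin{lemma}\label{lem:2}
Let $|n|$ be large. If $\Delta_n=0$, the rotations of frequency $n$ at $\g=0$
fill an invariant torus. If $\Delta_n>0$, there are finitely many of them.
Moreover, for every $\eps\in(0,1)$,
\begin{equation}
\frac{\Delta_n}{4\pi}\le|n|\,\g_0(n)\le C_\eps\,\Delta_n^{1-\eps}.
\label{eq:compare}
\end{equation}
\end{lemma}

\prova Let $P_\g$ be the periodic solution with zero mean of
$\ddot P_\g+\g\dot P_\g=f$. It is holomorphic in $\g$ and belongs to $\OO_0$ for
$\g$ in a fixed disc around $0$. Denote by $\lambda(\xi,\g)$ the constant of
Lemma \ref{lem:1} for $Q=P_\g$.

Averaging (\ref{eq:main}) along a rotation gives $\g n=-\langle V'(x)\rangle$, so
$\g=O(1/|n|)$. Write $x=nt+\xi+P_\g+u$ with $\langle u\rangle=0$. Then $u$ solves
(\ref{eq:LS}) with $\lambda=-\g n$. Hence $\dot u$ is bounded, and
(\ref{eq:parts}) improves this to $\|u\|_{C^1}=O(1/|n|)$. So the rotations are
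exactly the solutions of Lemma \ref{lem:1} for which
\begin{equation}
\g n+\lambda(\xi,\g)=0 .
\label{eq:bif}
\end{equation}
By Cauchy's estimate $\partial_\g\lambda=O(1/|n|)$. Therefore (\ref{eq:bif}) is
equivalent to $\g=\Gamma_n(\xi)$, where $\Gamma_n$ is real-analytic and
\begin{equation}
\Gamma_n(\xi)=\frac{S_n'(\xi)}{n}\,\big(1+O(n^{-2})\big).
\label{eq:Gamma}
\end{equation}
In particular the rotations at $\g=0$ correspond to the critical points of the
analytic function $S_n$. Since $\partial_\xi x=1+O(1/|n|)$, the first two
assertions follow.

One has $\g_0(n)=\max\Gamma_n$, and both $\max S_n'$ and $\max(-S_n')$ are at
least $\Delta_n/2\pi$. This proves the lower bound. For $k\neq0$ the $k$-th
Fourier coefficient of $S_n$ is bounded by $\min\{\Delta_n,C\ee^{-\rho|k|}\}$.
Hence $|S_n'|\le C_\eps\Delta_n^{1-\eps}$, which proves the upper bound. \qed

The next lemma says that an approximate solution gives $S_n$ up to an error
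which is quadratic in the defect.

\begin{lemma}\label{lem:3}
Let $|n|$ be large. Let $y$ and $v$ be real periodic $C^1$ functions with
$\|y-\langle y\rangle\|_{C^1}\le\rho/2$, $|\dot y-v|\le r$ and
$|\dot v+V'(nt+P+y)|\le r$. Then
\[
\Big|\Big\langle v\dot y-\frac12v^2-V(nt+P+y)\Big\rangle-S_n(\langle y\rangle)\Big|\le Cr^2 .
\]
\end{lemma}

\prova Take $Q=P$, $\g=0$, $\xi=\langle y\rangle$ and $\tilde y=y-\xi$. The
function $\frac{\dd}{\dd t}\TT\tilde y-v$ has mean $O(r)$ and derivative $O(r)$.
Hence $\|\TT\tilde y-\tilde y\|_{C^1}\le Cr$. Since $\TT$ is a contraction,
$\|\tilde y-u\|_{C^1}\le Cr$. As $u$ is a critical point, replacing $u$ with
$\tilde y$ changes (\ref{eq:S}) by $O(r^2)$. Finally
$v\dot y-v^2/2=\dot y^2/2-(\dot y-v)^2/2$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximate solutions in the complex domain}\label{sec:4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

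In this section $\g=0$, $n$ is large and positive, and $Q$ is periodic and
holomorphic in a strip around the real axis. We take the phase $z=nt+Q(t)$ as
independent variable. Let $L\ge1$ and $\Sigma_L=\{|\im z|\le L\}$. Suppose that
there is a holomorphic function $t(z)$ on $\Sigma_L$, with values in the strip
of $Q$, such that
\[
nt(z)+Q(t(z))=z,\qquad t(z+2\pi n)=t(z)+2\pi ,
\]
and set $\beta(z)=t'(z)=1/(n+\dot Q(t(z)))$.

All functions of $z$ below are $2\pi n$-periodic, continuous on $\Sigma_L$ and
holomorphic in its interior. For such a function, $\|a\|_p$ denotes the supremum
over $|y|\le L$ of the norm of $a(\cdot+iy)$ in $L^p(0,2\pi n)$. For
$a(\theta,z)=\sum_ka_k(z)\ee^{ik\theta}$ we set $|a|_p=\sum_k\|a_k\|_p$. These
norms satisfy H\"older's inequality. We assume
\begin{equation}
|\beta|\le\frac2n\ \hbox{ on }\RRR,\qquad\|\beta\|_\infty\le\eps_0,\qquad
b:=\|\beta\|_3^3\le\eps_0 ,\label{eq:small}
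\end{equation}
where $\eps_0\in(0,1)$ is small and depends only on $V$. Since
$\int_0^{2\pi n}\beta\,\dd z=2\pi$, H\"older's inequality gives
\begin{equation}
2\pi\le\|\beta\|_1\le(2\pi n)^{2/3}b^{1/3},\qquad\hbox{hence}\qquad b\ge2\pi n^{-2}.
\label{eq:holder}
\end{equation}

We look for solutions $x=\theta+X(\theta,z)$, with $\theta=z+\xi$. With
$\DD=\partial_\theta+\partial_z$ the equation of motion becomes
\begin{equation}
\DD X=\beta Y,\qquad\DD Y=-\beta V'(\theta+X).
\label{eq:XY}
\end{equation}
On $\ee^{ik\theta+i\nu z}$ the operator $\DD$ is multiplication by $i(k+\nu)$. We
avoid its zeros with $k\neq0$ by discarding the high frequencies $\nu$. Let
$\chi$ be smooth, real and even, with $\chi(\nu)=1$ for $|\nu|\le3/4$ and
$\chi(\nu)=0$ for $|\nu|\ge7/8$. Let $\GG$ be the operator with multiplier
$\chi(\nu)/(i(k+\nu))$ for $k\neq0$, and $0$ for $k=0$. On the $k$-th harmonic it
acts by convolution along horizontal lines, with a kernel whose $L^1(\RRR)$ norm
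is at most $C/|k|$. So $\GG$, $\partial_\theta\GG$ and $\DD\GG$ are bounded in all
the norms $|\cdot|_p$, and also on each horizontal line separately.

We replace (\ref{eq:XY}) with the following system for $X=X_0(z)+\tilde X$ and
$Y=Y_0(z)+\tilde Y$, where $\langle\cdot\rangle_\theta$ is the mean in $\theta$:
\begin{equation}
\begin{aligned}
&\tilde Y=-\GG\big[\beta V'(\theta+X)\big],\qquad \tilde X=\GG\big[\beta\tilde Y\big],
\qquad q=\big\langle\tilde Y\partial_\theta\tilde X\big\rangle_\theta ,\\
&\kappa=\frac1{2\pi}\int_0^{2\pi n}\beta q\,\dd z,\qquad Y_0=\kappa-q,\qquad
X_0'=\beta Y_0,\qquad\int_0^{2\pi n}X_0\,\dd z=0 .
\end{aligned}
\label{eq:system}
\end{equation}
The choice of $\kappa$ makes $X_0$ periodic. The formula for $Y_0$ expresses the
conservation of the integral invariant $\langle Y(1+\partial_\theta X)\rangle_\theta$.

\begin{lemma}\label{lem:4}
Under (\ref{eq:small}) the system (\ref{eq:system}) has a unique solution with
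$|X|_\infty\le\rho/2$. It depends holomorphically on $\beta$, and
\begin{equation}
|Y|_3\le Cb^{1/3},\qquad|\tilde X|_{3/2}+|\DD X|_{3/2}\le Cb^{2/3},\qquad
\|X_0\|_\infty\le\|X_0'\|_1\le Cb .
\label{eq:bounds}
\end{equation}
\end{lemma}

\prova Read in the given order, (\ref{eq:system}) defines a holomorphic map
which sends $X$ to a new function $X_0+\tilde X$. For $|X|_\infty<\rho$, Taylor's
series gives $|V'(\theta+X)|_\infty\le C$. Hence
\[
|\tilde Y|_p+|\partial_\theta\tilde Y|_p\le C\|\beta\|_p,\qquad
|\tilde X|_r+|\partial_\theta\tilde X|_r+|\DD\tilde X|_r\le C\|\beta\|_{p_1}\|\beta\|_{p_2},
\qquad\frac1r=\frac1{p_1}+\frac1{p_2}.
\]
It follows that $\|q\|_3\le Cb^{1/3}$ and $\|\beta q\|_1\le Cb$. The same bounds
on the real line give $q=O(n^{-3})$ there, so that $\kappa=O(n^{-3})$. By
(\ref{eq:holder}) we obtain $|\kappa|\,\|\beta\|_1\le Cb$ and
$\|\kappa\|_3\le Cb^{1/3}$. Thus $\|Y_0\|_3\le Cb^{1/3}$ and $\|X_0'\|_1\le Cb$.
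By Cauchy's theorem $X_0$ has zero mean on every horizontal line, so
$\|X_0\|_\infty\le\|X_0'\|_1$. This proves (\ref{eq:bounds}) for the image of any
$X$. In particular the image has norm $|\cdot|_\infty$ at most $C\eps_0<\rho/8$,
and the remark on contractions applies. \qed

The action of the approximate solution is
\begin{equation}
B(\xi)=\sum_{k\in\ZZZ}B_k\ee^{ik\xi}=\frac1{2\pi}\int_0^{2\pi n}a(z+\xi,z)\,\dd z,\qquad
a=Y\DD X-\beta\Big(\frac12Y^2+V(\theta+X)\Big).
\label{eq:B}
\end{equation}
By uniqueness it does not change if $L$ is decreased. We also introduce
\begin{equation}
\Phi(z)=\int_{iL}^z\beta(z')\,\ee^{iz'}\dd z',\qquad
\Lambda=\ee^{L}\max_{0\le s\le2\pi n}|\Phi(iL+s)| .
\label{eq:Lambda}
\end{equation}
Clearly $\Lambda\le\|\beta\|_1$, but we shall need a better bound in Section \ref{sec:6}.

\begin{lemma}\label{lem:5}
Under (\ref{eq:small}) one has $|B(\xi)-B_0|\le C\|\beta\|_1\ee^{-L}$ for real $\xi$, and
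\begin{equation}
|B_1+V_1w_n(Q)|\le Cb\,(1+\Lambda)\,\ee^{-L}.
\label{eq:B1}
\end{equation}
\end{lemma}

\prova By (\ref{eq:bounds}), $|a+\beta V(\theta+X_0)|_1\le Cb$. Hence
$|a|_1\le C\|\beta\|_1$. In the formula
$2\pi B_k=\int_0^{2\pi n}a_k(z)\ee^{ikz}\dd z$ we move the path to
$\im z=L\operatorname{sign}k$. This gives the first bound, and also
\[
B_1=-\frac{V_1}{2\pi}\int_{iL}^{iL+2\pi n}\Phi'(z)\,\ee^{iX_0(z)}\dd z+O(b\,\ee^{-L}).
\]
One has $\Phi(iL+2\pi n)=2\pi w_n(Q)$, so $2\pi|w_n(Q)|\le\Lambda\ee^{-L}$. An
integration by parts shows that the last integral equals
\[
2\pi w_n(Q)\,\ee^{iX_0(iL)}-i\int_{iL}^{iL+2\pi n}\Phi\,X_0'\,\ee^{iX_0}\dd z
=2\pi w_n(Q)+O(b\Lambda\ee^{-L}),
\]
where we have used (\ref{eq:bounds}). \qed

\begin{lemma}\label{lem:6}
Assume (\ref{eq:small}) with $Q=P$, and let $t(z)$ be real for real $z$. Then
$B$ is real and
\begin{equation}
|\osc B-\Delta_n|\le Cn^4\ee^{-3L/2}.
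\label{eq:osc}
\end{equation}
\end{lemma}

\prova By uniqueness $X$ and $Y$ are real for real $(\theta,z)$. Define the defects
$r_1=\DD X-\beta Y$ and $r_2=\DD Y+\beta V'(\theta+X)$. Their harmonics with
$k\neq0$ are obtained by applying the multiplier $1-\chi(\nu)$ to those of
$-\beta\tilde Y$ and of $\beta V'(\theta+X)$, respectively. These two functions are
bounded in $|\cdot|_\infty$. So on the real line those harmonics have total size at most
\[
C\sum_{\nu\in\ZZZ/n,\ |\nu|\ge3/4}\ee^{-|\nu|L}\le Cn\,\ee^{-3L/4}.
\]
By construction $\langle r_1\rangle_\theta=0$ and
$\langle Y(1+\partial_\theta X)\rangle_\theta=\kappa$. Differentiating the latter
identity in $z$ we find
\[
0=\big\langle\DD Y\,(1+\partial_\theta X)+Y\partial_\theta\DD X\big\rangle_\theta
=\big\langle r_2(1+\partial_\theta X)-r_1\partial_\theta Y\big\rangle_\theta ,
\]
because the remaining terms are derivatives in $\theta$. Since
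$\langle r_2\,\partial_\theta X\rangle_\theta$ involves only the harmonics of $r_2$
with $k\neq0$, also $\langle r_2\rangle_\theta=O(n\ee^{-3L/4})$ on the real line.

For real $\xi$ put $y(t)=\xi+X(z+\xi,z)$ and $v(t)=Y(z+\xi,z)$, with $z=nt+P(t)$.
On the real line $|1/\beta|\le2n$ and $\DD X=O(n^{-2})$, so $\dot y=O(1/n)$. Hence
Lemma \ref{lem:3} applies with $r=Cn^2\ee^{-3L/4}$, and gives
$|B(\xi)-S_n(\langle y\rangle)|\le Cn^4\ee^{-3L/2}$. The map
$\xi\to\langle y\rangle$ is continuous and differs from the identity by a periodic
function. So it is onto, and (\ref{eq:osc}) follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytic continuation of the forcing}\label{sec:5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When the $\Delta_n$ are small, the high Fourier coefficients of $W$ are almost
determined by the low ones. The following lemma turns this into a gain of regularity.

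\begin{lemma}\label{lem:7}
Let $\s\ge0$ and $P\in\HH_\s$. Let $\OO\subset\HH_\s$ be an open set which contains
$P$ and is invariant under real translations. Suppose that for large $|n|$ there
are holomorphic functions $F_n$ on $\OO$ such that
\[
|F_n(Q)|\le Cn^{-2}\ee^{-\s|n|},\qquad F_n(Q(\cdot+a))=\ee^{-ina}F_n(Q)\quad(a\in\RRR).
\]
Suppose also that $s_n:=w_n+F_n(P)$ satisfies $|s_n|\le C\ee^{-(\s+\delta)|n|}$ for
some $\delta>0$. Then $\s(f)>\s$.
\end{lemma}

\prova Choose $r>0$ such that $P-i\log(\widetilde W/W)$ is defined and belongs to
$\OO$ whenever $\|\widetilde W-W\|_{\HH_\s}<2r$. Let $W_N$ be the part of
(\ref{eq:W}) with $|n|<N$. Take $N$ so large that $\|W-W_N\|_{\HH_\s}<r/8$ and
\begin{equation}
\sum_{|n|\ge N}(1+n^2)\big(Cn^{-2}+C\ee^{-\delta|n|/2}\big)^2<(r/8)^2 .
\label{eq:tail}
\end{equation}
For $\|Z\|_{\HH_\s}<r$ define
\[
Q_Z=P-i\log\frac{W_N+Z}{W},\qquad
\NN(Z)=\sum_{|n|\ge N}\big(s_n-F_n(Q_Z)\big)\ee^{-int}.
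\]
By (\ref{eq:tail}) the holomorphic map $\NN$ takes its values in the ball of
radius $r/8$. So it is a contraction on the ball of radius $r/2$. Its fixed point
is $Z=W-W_N$, for which $Q_Z=P$.

Since $W_N$ is a trigonometric polynomial, there is $\eps\in(0,\delta/2)$ such
that $\|W_N(\cdot+iy)-W\|_{\HH_\s}<r$ for $|y|\le\eps$. Let
$\|Z\|_{\HH_{\s+\eps}}\le r/2$. Then $(W_N+Z)(\cdot+iy)$ lies within distance $2r$
of $W$ in $\HH_\s$ for $|y|\le\eps$. Therefore $Q_Z$ continues to the strip of
half-width $\s+\eps$, and $a\to Q_Z(\cdot+a)$ is a holomorphic map from
$|\im a|<\eps$ into $\OO$. The identity
$F_n(Q_Z(\cdot+a))=\ee^{-ina}F_n(Q_Z)$ extends to these $a$, and gives
\[
|F_n(Q_Z)|\le Cn^{-2}\ee^{-(\s+\eps)|n|}.
\]
By (\ref{eq:tail}), $\NN$ maps the closed ball of radius $r/2$ of $\HH_{\s+\eps}$
into itself. This ball is closed in $\HH_\s$, so it contains the fixed point.
Hence $P=Q_{W-W_N}$ is holomorphic for $|\im t|<\s+\eps$. \qed

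\begin{lemma}\label{lem:8}
Let $0\le\s<\infty$, and suppose that $\Delta_n\le C\ee^{-(\s+\delta)|n|}$ for some
$\delta>0$ and all large $|n|$. If $\s>0$, suppose also that $P$ is holomorphic
for $|\im t|<\s$ and continuous for $|\im t|\le\s$. Then $\s(f)>\s$.
\end{lemma}

\prova If $\s=0$ we apply Lemma \ref{lem:7} with $\OO=\OO_0$ and $F_n=E_n$. Indeed
$|V_1||w_n+E_n(P)|\le\Delta_n$ by Lemma \ref{lem:1}.

Let $\s>0$. We may assume $\delta<\s/4$. Put $K=1+\sup_{|\im t|<\s}|P|$, and let
$Q$ be periodic and holomorphic with $|Q|<K$ for $|\im t|<\s$. Let $n$ be large
and positive, and $L=n\s-3K$. For $z\in\Sigma_L$, Cauchy's estimate gives
$|\dot Q|\le n/2$ on the disc $|t-z/n|\le K/n$. So $t\to(z-Q(t))/n$ is a contraction
of that disc. Its fixed point $t(z)$ is holomorphic in $z$ and in $Q$, and
$\|\beta\|_\infty\le2/n$. Hence (\ref{eq:small}) holds, with $b\le Cn^{-2}$ and
$\Lambda\le4\pi$. Define
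\[
F_n(Q)=-B_1/V_1-w_n(Q).
\]
By Lemmas \ref{lem:4} and \ref{lem:5}, $F_n$ is holomorphic and
$|F_n|\le Cn^{-2}\ee^{-\s n}$. Replacing $Q$ with $Q(\cdot+a)$ replaces $\beta$ with
$\beta(\cdot+na)$, hence $B(\xi)$ with $B(\xi-na)$. So $F_n$ has the required
behaviour under translations. By Lemma \ref{lem:6},
\[
|w_n+F_n(P)|=|B_1/V_1|\le C\Delta_n+Cn^4\ee^{-3\s n/2}\le C\ee^{-(\s+\delta)n}.
\]
Negative $n$ are treated by reversing time. In particular
$|w_n|\le Cn^{-2}\ee^{-\s|n|}$, so $W\in\HH_\s$, and $P\in\HH_\s$ because
$\dot P=-i\dot W/W$. Lemma \ref{lem:7} now applies with
$\OO=\{Q\in\HH_\s:\sup_{|\im t|\le\s}|Q|<K\}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Growth of the forcing in the complex plane}\label{sec:6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to deal with forcings which blow up at the boundary of their strip,
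and with entire forcings. In this section $\s=\s(f)>0$, $n>0$ and $0<\tau<\s$. We
fix $\tau_0\in(0,\s)$, so that $|w_n|\le C\ee^{-\tau_0n}$. Define
\[
m(\tau)=\max_{\im t=\tau}\log|W(t)|,\qquad L_n(\tau)=n\tau-m(\tau),
\]
\[
h_n(t)=\im(nt+P(t))=n\im t-\log|W(t)| .
\]
The function $m$ is convex, and $L_n(\tau)$ is the minimum of $h_n$ on the line
$\im t=\tau$. Cauchy's estimate reads
\begin{equation}
|w_n|\,\ee^{n\tau}\le\ee^{m(\tau)}.
\label{eq:cauchy}
\end{equation}
The function $\log|W|=-\im P$ has zero mean on each horizontal line. So the mean of
its modulus on $\im t=\tau$ is at most $2m(\tau)$, and the Fourier coefficients
$P_j$ of $P$ satisfy
\begin{equation}
|P_j|\sinh(|j|\tau)\le2m(\tau).
\label{eq:BC}
\end{equation}
We denote by $A_\tau$ the annulus $\{0<\im t<\tau\}/2\pi\ZZZ$, and by $\dd A$ the area
element.

\begin{lemma}\label{lem:9}
Let $n$ be large and $L_n=L_n(\tau)>0$. The map $z=nt+P(t)$ sends
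$\{0<\im t<\tau,\ 0<h_n(t)<L_n\}$ conformally onto $\{0<\im z<L_n\}$. Its inverse
extends to a univalent function $t(z)$ on $|\im z|<L_n$, which is real for real $z$
and satisfies $t(z+2\pi n)=t(z)+2\pi$.
\end{lemma}

\prova The function $\ee^{it+iP(t)/n}$ is holomorphic on the closure of $A_\tau$. On
the real circle it has modulus $1$ and winding number $1$. On the other boundary
circle its modulus is at most $\ee^{-L_n/n}$. By the argument principle it takes
every value of modulus in $(\ee^{-L_n/n},1)$ exactly once. This proves the first
assertion. For large $n$ the map $z(t)$ is an increasing diffeomorphism of $\RRR$, so
the inverse extends by reflection. \qed

If $L_n(\tau)>\tau_0n/2$, define the band
\[
R_n(\tau)=\{t\in A_\tau:\ L_n(\tau)-4<h_n(t)<L_n(\tau)-2\},
\]
and otherwise let $R_n(\tau)$ be empty. Put
\begin{equation}
b_n(\tau)=\iint_{R_n(\tau)}\min\Big\{1,\frac1{|n+\dot P(t)|}\Big\}\,\dd A .
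\label{eq:bn}
\end{equation}

\begin{lemma}\label{lem:10}
There is $n_0$ such that, for $n\ge n_0$ and $0<\tau<\s$,
\begin{equation}
|w_n|\,\ee^{n\tau}\le C\Delta_n\ee^{n\tau}
+C\ee^{m(\tau)}\Big((1+\sqrt\tau)\,b_n(\tau)+\ee^{-cn}\Big).
\label{eq:key}
\end{equation}
\end{lemma}

\prova Note that $\ee^{n\tau}=\ee^{m(\tau)}\ee^{L_n}$. If $L_n\le\tau_0n/2$, then
(\ref{eq:key}) follows from $|w_n|\le C\ee^{-\tau_0n}$. If $b_n\ge\eps_1$, where
$\eps_1>0$ is a small constant, it follows from (\ref{eq:cauchy}). So assume
$L_n>\tau_0n/2$ and $b_n<\eps_1$. Take $L=L_n-3$, and $t(z)$ as in Lemma \ref{lem:9}.

Changing variable in (\ref{eq:bn}), we see that $b_n$ is the integral of
$\min\{|\beta|^2,|\beta|^3\}$ over one period of the band $|\im z-L|<1$. The function
$t(z)$ is univalent on the discs of radius $3$ centred on the line $\im z=L$. By
Koebe's distortion theorem \cite{Po}, $|\beta|$ varies by a bounded factor on the
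concentric discs of radius $1$. If $\eps_1$ is small, it follows that on that line
\[
\sup|\beta|^3\le Cb_n,\qquad\int_0^{2\pi n}|\beta(s+iL)|^3\dd s\le Cb_n .
\]
The same bounds hold on $\im z=-L$ by symmetry, and in between by the convexity of
integral means. Hence (\ref{eq:small}) holds, and $b\le Cb_n$.

We claim that
\begin{equation}
\Lambda\le C(1+\sqrt\tau).
\label{eq:Lambdabound}
\end{equation}
As a function of $t$, $\Phi$ is a primitive of $\ee^{i(nt+P(t))}$. So it is
holomorphic on the whole strip $0\le\im t\le\tau$. Let $\im z_1=L$ and $s\in[0,1]$.
Consider the curve $t_s(y)$, $y\ge0$, which starts from $t(z_1+s)$ and satisfies
$nt_s+P(t_s)=z_1+s+iy$. Except for finitely many $s$, it meets no zero of $n+\dot P$.
The function $h_n$ increases along it, is bounded on $A_\tau$ and vanishes on the real
axis. Therefore the curve reaches the line $\im t=\tau$, where we stop it. Different
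values of $s$ give disjoint curves in $A_\tau$, and the area which they cover is
\[
\int_0^1\dd s\int|t_s'(y)|^2\,\dd y\le2\pi\tau .
\]
So for some $s$ the inner integral is at most $4\pi\tau$. Along that curve $\Phi$
varies by at most
\[
\ee^{-L}\int\ee^{-y}|t_s'(y)|\,\dd y\le C\sqrt\tau\,\ee^{-L}.
\]
Between $z_1$ and $z_1+s$ it varies by at most $\ee^{-L}$, since $|\beta|\le1$. We do
this for $z_1=iL$ and for any other $z_1$ on the segment in (\ref{eq:Lambda}). Such
curves do not cross, and a shift of $2\pi n$ in $z$ is a shift of $2\pi$ in $t$. So the
two endpoints on the line $\im t=\tau$ are at distance at most $4\pi$. On that line
$|\dd\Phi/\dd t|\le\ee^{-L}$. This proves (\ref{eq:Lambdabound}).

Lemmas \ref{lem:5} and \ref{lem:6} now give
\[
|w_n|\le C\Delta_n+Cn^4\ee^{-3L_n/2}+C(1+\sqrt\tau)\,b_n\ee^{-L_n}.
\]
Multiplying by $\ee^{n\tau}$ and using $L_n>\tau_0n/2$, we obtain (\ref{eq:key}). \qed

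A single $b_n(\tau)$ need not be small. However, a given point $t$ lies in few bands,
and $n+\dot P(t)$ is small for few $n$. This allows us to estimate the sum.

\begin{lemma}\label{lem:11}
{\rm(i)} If $\s<\infty$, then $\sum_{n\ge N}b_n(\tau)\to0$ as $N\to\infty$, uniformly in
$\tau<\s$.

{\rm(ii)} If $\s=\infty$ and $f\not\equiv0$, then
$\int_T^{2T}\sum_{n}b_n(\tau)\,\dd\tau\le C\log T$ for large $T$.
\end{lemma}

\prova Fix $t\in A_\tau$, and write $y=\im t$ and $v_n=n+\dot P(t)$. The condition
$t\in R_n(\tau)$ implies
\[
2<n(\tau-y)-m(\tau)+\log|W(t)|<4 ,
\]
so it holds for at most $1+2/(\tau-y)$ values of $n$. For $K\ge0$ the sum of
$\min\{1,|v_n|^{-2}\}$ over the $n$ with $|v_n|\ge K$ is at most $C/(1+K)$. By the
Cauchy--Schwarz inequality,
\begin{equation}
\sum_{n:\ t\in R_n(\tau),\ |v_n|\ge K}\min\Big\{1,\frac1{|v_n|}\Big\}
\le\frac{C}{\sqrt{1+K}}\Big(1+\frac1{\sqrt{\tau-y}}\Big).
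\label{eq:count}
\end{equation}

(i) Let $\eps>0$ be small. By (\ref{eq:count}) with $K=0$, the points with $y>\s-\eps$
contribute at most $C\sqrt\eps$ to the sum. On $0\le y\le\s-\eps$ the function $\dot P$ is
bounded. There $|v_n|\ge N/2$ for $n\ge N$ and $N$ large, so these points contribute at
most $CN^{-1/2}$.

(ii) By (\ref{eq:BC}) one has $m(\tau)\ge c\,\ee^\tau$ for $\tau\ge1$. If $R_n(\tau)$ is not
empty then $n\tau>m(\tau)$. So only indices with $\log n\ge T/2$ occur.

We first show that, if $L_n(\tau)$ varies by at most $2$ on an interval $J$, then
\begin{equation}
|J|\le C/\log n .
\label{eq:harnack}
\end{equation}
It is enough to consider $|J|\le1$. The function $h_n-\inf_JL_n$ is harmonic and
non-negative on the annulus $\im t\in J$. It is at most $2$ at some point of the middle
circle. By Harnack's inequality along a chain of $O(1/|J|)$ discs, it is at most
$\ee^{C/|J|}$ on the middle half of the annulus. On the other hand its mean on the circle
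$\im t=y$ is $ny$ plus a constant. Hence $n|J|/2\le\ee^{C/|J|}$, which gives
(\ref{eq:harnack}).

Now fix $t\in A_{2T}$ and $n$. Since $L_n$ is concave, the set of $\tau$ with
$2<L_n(\tau)-h_n(t)<4$ consists of at most two intervals. By (\ref{eq:harnack}), the set of
$\tau\in[T,2T]$ with $t\in R_n(\tau)$ has measure at most $C/T$. Take $K=T^4$. The sum of
$\min\{1,|v_n|^{-1}\}$ over the $n$ with $|v_n|<K$ is at most $C\log T$. After integration in
$\tau$, these indices therefore contribute at most $CT^{-1}\log T$. By (\ref{eq:count}) the
other indices contribute at most $C/T$. Integrating over $t\in A_{2T}$, which has area
$4\pi T$, we obtain the assertion. \qed

\begin{lemma}\label{lem:12}
Let $f\not\equiv0$. There is $N$ such that
\begin{equation}
\ee^{m(\tau)}\le\sum_{n\in\ZZZ}|w_n|\,\ee^{n\tau}
\le C\ee^{N\tau}+C\sum_{n\ge N}\Delta_n\ee^{n\tau}
\label{eq:growth}
\end{equation}
holds for all $\tau<\s$ if $\s<\infty$, and along a sequence $\tau\to\infty$ if $\s=\infty$.
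\end{lemma}

\prova The first inequality follows from (\ref{eq:W}), and the middle sum is finite because
$\tau<\s$. Its terms with $n<N$ add up to at most $C\ee^{N\tau}$. For the others we use
(\ref{eq:key}). It is then enough to have
\[
C\sum_{n\ge N}\Big((1+\sqrt\tau)\,b_n(\tau)+\ee^{-cn}\Big)\le\frac12 ,
\]
because the corresponding term can be absorbed into the middle sum. If $\s<\infty$, this holds
for large $N$ by Lemma \ref{lem:11}(i). If $\s=\infty$, we first fix $N$ so that the exponentials
contribute at most $1/4$. By Lemma \ref{lem:11}(ii), each interval $[T,2T]$ with $T$ large contains
a $\tau$ such that $(1+\sqrt\tau)\sum_nb_n(\tau)\le CT^{-1/2}\log T$, and this tends to zero. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{sec:7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

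\noindent{\it Proof of Theorems \ref{thm:1} and \ref{thm:2}. }
By (\ref{eq:compare}) it is enough to prove (\ref{eq:rates}) with $\Delta_n$ in place of
$\g_0(n)$. Write $\s=\s(f)$ and $d=d(f)$.

We begin with the upper bounds on $\Delta_n$. One always has $\Delta_n\le C$. Suppose that
$\s>0$, that $n>0$ is large, and that $|\dot P|\le n/2$ for $|\im t|\le\tau$, with
$\tau_0\le\tau<\s$. Then $L_n(\tau)\ge n\tau/2$. By Lemma \ref{lem:9}, (\ref{eq:small}) holds with
$L=L_n(\tau)-1$ and $\|\beta\|_\infty\le2/n$. Lemmas \ref{lem:5} and \ref{lem:6} give
\[
\Delta_n\le C\ee^{-L_n(\tau)}=C\ee^{m(\tau)-n\tau}.
\]
This applies to any fixed $\tau\in[\tau_0,\s)$, and to negative $n$ after reversing time. So
$\limsup\Delta_n^{1/|n|}\le\ee^{-\s}$. If $d<\infty$, we can take $\tau=d^{-1}\log n-C$, for which
$m(\tau)\le Cn$. This gives $\log(1/\Delta_n)\ge d^{-1}|n|\log|n|-C|n|$.

We turn to the lower bounds. Suppose that $\s<\infty$ and that
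$\limsup\Delta_n^{1/|n|}<\ee^{-\s}$. Then $\Delta_n\le C\ee^{-(\s+\delta)|n|}$ for some $\delta>0$. If
$\s=0$, this contradicts Lemma \ref{lem:8}. If $\s>0$, we let $\tau\to\s$ in (\ref{eq:growth}), both
for $P(t)$ and for $P(-t)$, and obtain $\sum_n|w_n|\ee^{\s|n|}<\infty$. So $W$ is continuous for
$|\im t|\le\s$. It has no zeros there, because $W(t)\overline{W(\bar t\,)}=1$. Hence $P$ is continuous
on the closed strip, and Lemma \ref{lem:8} gives again a contradiction. This proves the first formula
in (\ref{eq:rates}).

Finally, suppose that $\Delta_n\le|n|^{-\vartheta|n|}$ for some $\vartheta>0$ and all large $|n|$. By the
first formula, $f$ is entire. The right hand side of (\ref{eq:growth}) is at most
$\exp(C\ee^{\tau/\vartheta})$. So $m(\tau)\le C\ee^{\tau/\vartheta}$ along a sequence $\tau\to\infty$. By
(\ref{eq:BC}), $P_j=0$ for $|j|>1/\vartheta$, that is, $\vartheta\le1/d$. This proves the second formula in
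(\ref{eq:rates}). Since $d\ge1$, the lower limit in that formula is finite. So $\g_0(n)>0$ for infinitely
many $n$, which is Theorem \ref{thm:1}. \qed

\noindent{\it Proof of Theorem \ref{thm:3}. }
If $f\equiv0$, the components of the energy levels above $\max V$ are invariant tori.

For the converse we recall Weierstrass's argument, which shows that orbits on an invariant torus minimise
the action. If $\dot x=\phi(x,t)$ is invariant, then $\phi_t+\phi\phi_x=f-V'$ almost everywhere. So the form
$\phi\,\dd x-(\phi^2/2+V-xf)\,\dd t$ has a primitive $\Psi$ on $\RRR^2$, and along any curve
\[
\frac12\dot x^2-V(x)+xf(t)=\frac{\dd}{\dd t}\Psi(x,t)+\frac12\big(\dot x-\phi(x,t)\big)^2 .
\]
Hence an orbit on the torus minimises the action between any two of its points. With $x=nt+P+y$, the
Lagrangian differs from $\dot y^2/2-V(nt+P+y)$ by a total derivative.

Let $f\not\equiv0$, and let $|n|$ be large with $\Delta_n>0$. Consider the rotation which corresponds to a
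maximum of $S_n$. Compare it, over $M$ periods, with a curve which has the same endpoints and follows the
rotation corresponding to a minimum of $S_n$, except during the first and the last period. The action of this
curve is smaller by $2\pi M\Delta_n-O(1)$ as $M\to\infty$. So the first rotation lies on no invariant torus. Its
velocity is $n+O(1)$, and by Theorem \ref{thm:1} we can take $|n|$ arbitrarily large. \qed

\noindent{\it Proof of Theorem \ref{thm:4}. }
By Theorem \ref{thm:1} it is enough to prove the following: if $|n|$ is large and $\Delta_n>0$, there is an
asymptotically stable rotation of frequency $n$ for all sufficiently small $\g>0$.

By (\ref{eq:Gamma}) the analytic periodic function $\Gamma_n$ takes both signs, and it has finitely many critical
values. So for small $\g>0$ the equation $\Gamma_n(\xi)=\g$ has simple roots with both signs of $\Gamma_n'$. By
(\ref{eq:bif}) we can choose a root at which $\mu:=\partial_\xi\lambda>0$. Let $x$ be the corresponding rotation, and
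$\varphi=1+\partial_\xi u$. By Cauchy's estimate, $\mu$ and $\|\varphi-1\|_{C^1}$ are $O(1/|n|)$. Differentiating
(\ref{eq:LS}) we get $\ddot\varphi+\g\dot\varphi+V''(x)\varphi=\mu$. So $\varphi\zeta$ solves the variational equation
along $x$ if and only if
\[
\frac{\dd}{\dd t}\big(\ee^{\g t}\varphi^2\dot\zeta\big)=-\mu\,\ee^{\g t}\varphi\,\zeta .
\]
Since $\mu$ is small, the zeros of a non-trivial solution are more than $2\pi$ apart.

Non-real Floquet multipliers have modulus $\ee^{-\pi\g}<1$. Let $\zeta(t+2\pi)=\varrho\,\zeta(t)$ with $\varrho$ and $\zeta$
real. Then $\zeta$ has no zeros, so $\varrho>0$ and we may take $\zeta>0$. The function $\ee^{\g t}\varphi^2\dot\zeta$ is
strictly decreasing, and after one period it is multiplied by $\varrho\,\ee^{2\pi\g}$. If $\varrho\ge1$, it must therefore be
negative. But then $\zeta$ is strictly decreasing, which contradicts $\varrho\ge1$. So both multipliers lie inside the unit
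circle. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions, and final comments}\label{sec:8}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The mechanism behind the results is simple. To first order in $V$, the resonance $n$ is governed by the Fourier
coefficient $w_n$ of $\ee^{iP}$. Even when $P$ is a trigonometric polynomial, $\ee^{iP}$ is not one unless $P$ is constant.
Inequality (\ref{eq:growth}) says that the nonlinear terms, whatever they do at a single resonance, cannot cancel these
coefficients collectively.

Only integer frequencies were used, so Theorem \ref{thm:3} remains true if one merely asks that the rotations of large
integer frequency lie on invariant tori. Both directions of rotation were needed to prove that the forcing is entire. If
$f\not\equiv0$ is known to be entire, for instance if it is a trigonometric polynomial, then Lemma \ref{lem:12} gives
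infinitely many broken tori in each direction separately.

We close with the limits of the method. First, Theorem \ref{thm:1} concerns infinitely many resonances, and says nothing
about a prescribed one. Second, the condition $V_1\neq0$ is used because our approximate solutions determine $S_n$ only up
to $n^4\ee^{-3L/2}$, which is enough for the first harmonic and not for the others. We expect the theorems to hold, with
rational frequencies, for every non-constant analytic potential, but we have not proved this. Finally, the argument does not
cover polynomial oscillators such as the one in \cite{BBDGG}. There the passage near a complex singularity is not a small
perturbation of an explicit integral, and a different analysis seems to be needed.

\end{document}
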